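\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{shuffle}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\CL{{\mathcal L}}
\def\CD{{\mathcal D}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{One function for all multiple polylogarithms in weight 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Goncharov predicts that the multiple polylogarithms with no
index equal to~1 span all the others modulo products. We prove it in weight~6,
the first open case, and so confirm the spanning set proposed by Duhr, Gangl and
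Rhodes. In fact one member of that set is enough: every multiple polylogarithm
of weight~6 is, modulo products, a rational linear combination of values of
$\Li_{2,2,2}$, and the arguments can be taken in the original field. The main
step is an explicit 180-term expression for $\Li_{4,1,1}$ modulo depth~2.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The multiple polylogarithms (MPL's)
$$\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)=\sum_{0<m_1<\dots<m_d}
\frac{x_1^{m_1}\cdots x_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}$$
have weight $n=n_1+\dots+n_d$ and depth $d$. There are $2^{n-1}$ of them in
weight $n$. They satisfy many functional equations, and one would like to know
which of them are really needed. Duhr, Gangl and Rhodes \cite{DGR} record the
following prediction, which they attribute to Goncharov.

\begin{conj}\label{conj}
In every weight $n\geq2$, each MPL is, modulo products, a linear combination of
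MPL's all of whose indices are at least~$2$.
\end{conj}

In weight~6 this gives their conjectural spanning set
\begin{equation}\label{list}
\Li_6,\qquad \Li_{2,4},\qquad \Li_{3,3},\qquad \Li_{2,2,2}.
\end{equation}

The conjecture is classical in weights 2 and 3. For weight~4 see Dan \cite{Dan}
and Frellesvig, Tommasini and Wever \cite{FTW}, and for weight~5 see Charlton
\cite{Ch17}. For multiple zeta values the analogous statement holds in all
weights by Brown's theorem \cite{Brown}.

Rudenko \cite{Rud} proved that depth $\lfloor n/2\rfloor$ suffices in
weight~$n$. Up to weight~5 one therefore only has to deal with depth~2, where
monomial changes of the arguments remove an index~1
(Proposition~\ref{depthtwo}). Weight~6 is the first weight in which depth~3
cannot be avoided. The known reductions lead there to $\Li_{4,1,1}$, which has
as many indices~1 as possible. This is so for Rudenko's formula, and also for
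the theorem of Charlton, Radchenko and Rudenko \cite{CRR}, which expresses all
MPL's through the functions $\Li_{m,1,\dots,1}$ after extracting roots of the
arguments. The behaviour of $\Li_{4,1,1}$ modulo depth~2 was determined by
Matveiakin and Rudenko \cite{MR} and Charlton \cite{Ch24}. Their result,
recalled as Theorem~\ref{depththm}, is the one deep input to our proof.

\subsection{Our results}
Let $F$ be a field of characteristic zero, and let $\CL_n(F)$ be the
$\Q$-vector space of MPL's of weight $n$ with arguments in $F$, modulo products.

\begin{thm}\label{main}
The space $\CL_6(F)$ is spanned by the elements $\Li_{2,2,2}(x,y,z)$ with
$x,y,z\in F^\times$. In particular, Conjecture~\ref{conj} holds in weight~$6$,
and the functions \eqref{list} span $\CL_6(F)$.
\end{thm}

Taking for $F$ a field of rational functions, we see that the new arguments are
rational functions of the old ones. Thus the last function in \eqref{list}
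makes the other three redundant. A single function also suffices in each lower
weight.

\begin{cor}\label{maincor}
For $n=2,3,4,5,6$ the space $\CL_n(F)$ is spanned by the values, at arguments in
$F^\times$, of
$$\Li_2,\qquad\Li_3,\qquad\Li_{2,2},\qquad\Li_{3,2},\qquad\Li_{2,2,2},$$
respectively.
\end{cor}

We do not prove Conjecture~\ref{conj} in any weight $\geq7$.

The proof works with the iterated coproduct, which is a sum of triple tensors
of dilogarithms. For $\Li_{4,1,1}$ it is a single term $\la z;x,y\ra$, whereas
for $\Li_{2,2,2}$ it has twelve such terms. We first find a combination of
twelve values of $\Li_{2,2,2}$ whose iterated coproduct is $\la z;x,y\ra$ plus
an error. For fixed $z$ and $xy$, this error is a linear function of
$\Li_2(x)+\Li_2(y)$, so the five-term relation removes it. What is left is a sum
of two terms of the desired shape, belonging to neighbouring positions in a
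pentagon. An alternating sum around the pentagon isolates one of them.

\smallskip
{\bf Structure of the paper.}
In \S\ref{general} we list the known facts that we use and treat depth at
most~2. In \S\ref{low} we deal with weights up to~5. Theorem~\ref{main} is
proved in \S\ref{six}, where the explicit identity is Theorem~\ref{explicit}.
Its arguments are tabulated in the appendix.

\smallskip
{\bf Conventions.}
All vector spaces and tensor products are over $\Q$. Identities are understood
in $\CL_n=\CL_n(F)$, and so hold modulo products. Inside a list of arguments,
$0^i$ stands for $i$ consecutive zeros. We write $\{x\}$ for
$\Li_2(x)\in\CL_2$.

\section{Relations in general weight}\label{general}

\subsection{The Lie coalgebra}
We take $\CL_\bullet(F)$ to be the Lie coalgebra of multiple polylogarithms of
\cite[\S2]{MR} and \cite[\S2]{Ch24}; see also \cite{CMRR}. For $F\subset\C$ it
has a Hodge realisation, which turns identities in $\CL_n$ into identities
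between MPL's modulo products. We need only the following standard properties.

The space $\CL_n$ is spanned by \emph{correlators} $\Cor(y_0,\dots,y_n)$ with
$y_i\in F$. They are invariant under cyclic permutations and, for $n\geq2$,
under a common rescaling of the entries. Iterated integrals and MPL's are given
by
\begin{align}
I(y_0;y_1,\dots,y_n;y_{n+1})&=\Cor(y_1,\dots,y_{n+1})-\Cor(y_0,\dots,y_n),
\label{int}\\
\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)&=(-1)^d\,
I\Big(0;\frac1{x_1\cdots x_d},0^{n_1-1},\dots,\frac1{x_d},0^{n_d-1};1\Big).
\label{li}
\end{align}
The cobracket, with indices modulo $n+1$, is
\begin{equation}\label{cobr}
\delta\Cor(y_0,\dots,y_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}
\Cor(y_j,y_{j+1},\dots,y_{j+i})\wedge\Cor(y_j,y_{j+i+1},\dots,y_{j+n}).
\end{equation}
For non-empty words $u,v$ we have the \emph{shuffle relation}, and with it the
\emph{reversal relation}:
\begin{equation}\label{sh}
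\Cor(y_0,u\shuffle v)=0,\qquad
\Cor(y_n,\dots,y_0)=(-1)^{n+1}\Cor(y_0,\dots,y_n).
\end{equation}
Of the \emph{stuffle relations}, which come from multiplying power series, we
use two. For $x,y,z\in F^\times$ and $a,b\geq2$ they read
\begin{gather}
\Li_{a,b}(x,y)+\Li_{b,a}(y,x)+\Li_{a+b}(xy)=0,\label{st2}\\
\begin{split}
\Li_{2,2,2}(x,y,z)+\Li_{2,2,2}(y,x,z)&+\Li_{2,2,2}(y,z,x)\\
&+\Li_{4,2}(xy,z)+\Li_{2,4}(y,xz)=0.
\end{split}\label{st3}
\end{gather}

The space $\CL_2$ is spanned by the $\{x\}$ with $x\neq0,1$, and
\begin{equation}\label{two}
\{1\}=0,\qquad \{1/x\}=\{1-x\}=-\{x\}.
\end{equation}
We use the five-term relation in its periodic form. For $x,y\neq0,1$ with
$xy\neq1$, put
\begin{equation}\label{pent}
x_1=x,\quad x_2=1-xy,\quad x_3=y,\quad x_4=\frac{1-y}{1-xy},\quad
x_5=\frac{1-x}{1-xy},
\end{equation}
with indices modulo~5. No $x_i$ equals $0$ or $1$, and
\begin{equation}\label{five}
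x_{i-1}x_{i+1}=1-x_i,\qquad\sum_{i=1}^5\{x_i\}=0.
\end{equation}

Finally, let $\CD_d\subset\CL_n$ be the span of the correlators with at most
$d+1$ non-zero entries. By \eqref{int} and \eqref{li} it contains all MPL's of
depth at most $d$, including the regularised ones whose integral has leading
zeros.

\subsection{Depth 1}
Let $n\geq2$. Shuffling $0$ with $0^{n-1}$ gives $\Cor(y,0^n)=0$. Shuffling $0$
with the words $(0^i,y_2,0^j)$ gives, by induction on $j$,
\begin{equation}\label{one}
\Cor(y_1,0^i,y_2,0^j)=(-1)^{j+1}\binom{n-1}{j}\Li_n(y_2/y_1)
\qquad(i+j=n-1,\ \ y_1,y_2\in F^\times).
\end{equation}
So $\CD_1$ is spanned by the values of $\Li_n$. The case $i=0$ and cyclic
invariance give $\Li_n(1/x)=(-1)^{n-1}\Li_n(x)$.

\subsection{Depth 2}\label{secdepthtwo}
We use Goncharov's dihedral generating polynomials \cite{Gon98}. Let
$u_1,u_2,u_3\in F^\times$ have product~1, and write $u_1=y_2/y_1$,
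$u_2=y_3/y_2$, $u_3=y_1/y_3$. For $i+j+k=n-2$ put
$$[i,j,k]=\Cor(y_1,0^i,y_2,0^j,y_3,0^k),\qquad p_i=[i,\,n-2-i,\,0].$$
Shuffling with a single $0$ shows that $\sum[i,j,k]\,t_1^it_2^jt_3^k$ is killed
by $\frac{\partial}{\partial t_1}+\frac{\partial}{\partial t_2}
+\frac{\partial}{\partial t_3}$. It is therefore invariant under translation,
that is,
\begin{equation}\label{gen}
\sum_{i+j+k=n-2}[i,j,k]\,t_1^it_2^jt_3^k
=\sum_{i=0}^{n-2}p_i\,(t_1-t_3)^i(t_2-t_3)^{n-2-i}.
\end{equation}
In particular $\CD_2$ is spanned by $\CD_1$ and the $p_i$, as $u_1,u_2$ vary.
By \eqref{int}, \eqref{li} and \eqref{one}, for $a+b=n$ we have
\begin{equation}\label{liab}
\Li_{a,b}(u_1,u_2)=[a-1,b-1,0]+(-1)^b\binom{n-1}{b}\Li_n(u_1).
\end{equation}
Cyclic invariance then gives, modulo $\CD_1$,
\begin{equation}\label{cyc}
\Li_{a,b}(u_2,u_3)\equiv[0,a-1,b-1],\qquad
\Li_{a,b}(u_3,u_1)\equiv[b-1,0,a-1].
\end{equation}
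The following consequence is well known.

\begin{prop}\label{depthtwo}
For $n\geq4$, the space $\CD_2\subset\CL_n$ is spanned by the values of $\Li_n$
and of the $\Li_{a,b}$ with $a,b\geq2$.
\end{prop}

\begin{proof}
By \eqref{liab} and \eqref{cyc}, this span contains $\CD_1$, the elements
$p_1,\dots,p_{n-3}$, and the elements $[n-3,0,1]$ and $[0,n-3,1]$. It also
contains $p_{n-2}$ and $p_0$, because \eqref{gen} gives
\[ [n-3,0,1]=-(n-2)p_{n-2}-p_{n-3},\qquad [0,n-3,1]=-(n-2)p_0-p_1.\qedhere\]
\end{proof}

\section{Weights 2 to 5}\label{low}

By Rudenko's theorem \cite[Theorem 1.1]{Rud}, the space $\CL_n$ is spanned by
MPL's of depth at most $\lfloor n/2\rfloor$ for $n\geq2$. This is
Corollary~\ref{maincor} for $n=2,3$, and it gives $\CL_n=\CD_2$ for $n=4,5$.

\begin{prop}\label{fourfive}
The values of $\Li_{2,2}$ span $\CL_4$, and those of $\Li_{3,2}$ span $\CL_5$.
\end{prop}

\begin{proof}
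In weight~4, relation \eqref{st2} expresses $\Li_4$ through $\Li_{2,2}$, and
Proposition~\ref{depthtwo} applies.

In weight~5, reversal and \eqref{liab} give
$$\Li_{3,2}(x,y)-6\Li_5(x)=\Li_{2,3}(1/y,1/x)+4\Li_5(y).$$
By \eqref{st2} this becomes the inversion formula
$$\Li_{3,2}(x,y)+\Li_{3,2}(1/x,1/y)=6\Li_5(x)+4\Li_5(y)-\Li_5(xy).$$
Taking $x=y=1$, and then only $y=1$, we find that $\Li_5(1)$ and then every
$\Li_5(x)$ lies in the span of the values of $\Li_{3,2}$. By \eqref{st2} so does
every value of $\Li_{2,3}$, and Proposition~\ref{depthtwo} applies again.
\end{proof}

\section{Weight 6}\label{six}

Let $W\subset\CL_6$ be the span of all $\Li_{2,2,2}(x,y,z)$ with
$x,y,z\in F^\times$.

\subsection{Depth 1 and 2}

\begin{prop}\label{lower}
We have $\CD_2\subset W$.
\end{prop}

\begin{proof}
We compute in $\CL_6/W$. Given $w,y,z\in F^\times$, relation \eqref{st3} with
$x=w/(yz)$ says that
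$$\Li_{4,2}(w/z,z)=-\Li_{2,4}(y,w/y).$$
The left side does not involve $y$ and the right side does not involve $z$.
Hence there is a function $g\colon F^\times\to\CL_6/W$ such that
$$\Li_{4,2}(u,v)=g(uv),\qquad\Li_{2,4}(u,v)=-g(uv)\qquad(u,v\in F^\times).$$
Now \eqref{st2} gives $\Li_6(uv)=0$, so $\CD_1\subset W$.

In the notation of \S\ref{secdepthtwo}, it follows from \eqref{liab} and
\eqref{cyc} that
\begin{equation}\label{sixc}
\begin{aligned}
{}[3,1,0]&=-[1,3,0]=g(u_1u_2),\\
{}[0,3,1]&=-[0,1,3]=g(u_2u_3),\\
{}[1,0,3]&=-[3,0,1]=g(u_3u_1).
\end{aligned}
\end{equation}
On the other hand, \eqref{gen} gives
\begin{equation}\label{sixp}
\begin{aligned}
{}[3,1,0]&=p_3,&\qquad[1,3,0]&=p_1,\\
{}[0,3,1]&=-4p_0-p_1,&[0,1,3]&=-4p_0-3p_1-2p_2-p_3,\\
{}[1,0,3]&=-p_1-2p_2-3p_3-4p_4,&[3,0,1]&=-p_3-4p_4.
\end{aligned}
\end{equation}
The two columns of \eqref{sixp} have the same sum. By \eqref{sixc}, therefore,
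$$g(u_1u_2)+g(u_2u_3)+g(u_3u_1)=0\qquad\text{whenever }u_1u_2u_3=1.$$
The triples $(1,1,1)$ and $(u,1/u,1)$ give $g(1)=0$ and $g(1/u)=-g(u)$. But
reversal gives $\Li_{4,2}(u,v)=-\Li_{2,4}(1/v,1/u)$ modulo $\CD_1$, so that also
$g(1/u)=g(u)$. Thus $g=0$.

All six expressions in \eqref{sixp} now vanish. This gives first $p_1=p_3=0$,
then $p_0=p_4=0$, and finally $p_2=0$. Together with $\CD_1$, the $p_i$ span
$\CD_2$.
\end{proof}

\subsection{The iterated coproduct}
Let $\delta_{2,2}\colon\CL_4\to\bigwedge^2\CL_2$ and
$\delta_{4,2}\colon\CL_6\to\CL_4\otimes\CL_2$ be the indicated components of
the cobracket. By \eqref{cobr},
\begin{align}
\delta_{2,2}\Cor(y_0,\dots,y_4)&=\sum_{j\bmod5}
\Cor(y_j,y_{j+1},y_{j+2})\wedge\Cor(y_j,y_{j+3},y_{j+4}),\label{d22}\\
\delta_{4,2}\Cor(y_0,\dots,y_6)&=\sum_{j\bmod7}
\big(\Cor(y_{j+2},\mathbf y_j)-\Cor(y_j,\mathbf y_j)\big)
\otimes\Cor(y_j,y_{j+1},y_{j+2}),\label{d42}
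\end{align}
where $\mathbf y_j=(y_{j+3},\dots,y_{j+6})$. Put
$$\partial=(\delta_{2,2}\otimes1)\circ\delta_{4,2}\colon\
\CL_6\longrightarrow{\textstyle\bigwedge^2}\CL_2\otimes\CL_2.$$
This map kills $\CD_2$. Indeed, a non-zero correlator of weight~2 has at least
two non-zero entries, and each application of $\delta$ duplicates just one
entry. So a correlator with $\partial\neq0$ has at least four non-zero entries.
In the same way, $\delta_{2,2}$ kills correlators with at most two non-zero
entries.

The converse is the weight~6, depth~3 case of Goncharov's depth conjecture.

\begin{thm}[Matveiakin--Rudenko \cite{MR}, Charlton \cite{Ch24}]\label{depththm}
If $\Phi\in\CL_6(F)$ and $\partial\Phi=0$, then $\Phi$ is a linear combination
of MPL's of depth at most~$2$. In particular $\Phi\in\CD_2$.
\end{thm}

In \cite{Ch24} the hypothesis is that the second iterated truncated coproduct
of $\Phi$ vanishes. That coproduct factors through $\partial$, because the
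truncated cobracket is zero in weights 2 and~3.

For $\alpha,\beta,\gamma\in\CL_2$ put
$$\la\beta;\alpha,\gamma\ra=(\beta\wedge\alpha)\otimes\gamma
+(\beta\wedge\gamma)\otimes\alpha.$$
This is trilinear, and symmetric in $\alpha$ and $\gamma$. For
$x,y,z\in F^\times$ we abbreviate $\la\{z\};\{x\},\{y\}\ra$ to $\la z;x,y\ra$.

\begin{prop}\label{image}
The image of $\partial$ lies in the span of the elements $\la z;x,y\ra$ with
$x,y,z\in F\smallsetminus\{0,1\}$ and $xy\neq1$.
\end{prop}

\begin{proof}
We have
$$\la\alpha;\beta,\gamma\ra-\la\beta;\alpha,\gamma\ra
=3(\alpha\wedge\beta)\otimes\gamma
-\big((\alpha\wedge\beta)\otimes\gamma+(\beta\wedge\gamma)\otimes\alpha
+(\gamma\wedge\alpha)\otimes\beta\big).$$
The last bracket is a linear function of $\alpha\wedge\beta\wedge\gamma$. By the
co-Jacobi identity, $\partial\Phi$ maps to zero in $\bigwedge^3\CL_2$. Hence
$3\,\partial\Phi$ is a combination of elements $\la z;x,y\ra$ with
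$x,y,z\neq0,1$. If $xy=1$, then $\la z;x,y\ra=-\la z;x,x\ra$ by \eqref{two}. This
is of the required form unless $x=-1$, and in that case it is zero.
\end{proof}

\subsection{Depth 3}
Let $a,b,c,d\in F^\times$ satisfy $abcd=1$. We treat them as four labelled
quantities, which need not be distinct. For an ordered pair of them, say
$(a,b)$, put
$$X_{ab}=\big\la\{ab\};\ \{a\}-\{b\},\ \{c\}+\{d\}\big\ra,$$
the last entry being formed from the other two. Note that $X_{ba}=-X_{ab}$.

\begin{prop}\label{coprod}
If $abcd=1$, then
\begin{align}
\partial\Li_{4,1,1}(d,a,b)&=\la b;a,c\ra,\label{d411}\\
\partial\Li_{2,2,2}(a,b,c)&=X_{ab}+X_{cb}
-\la b;a,c\ra+\la c;b,d\ra+\la d;a,c\ra+\la a;b,d\ra.\label{d222}
\end{align}
\end{prop}

\begin{proof}
Put $(y_1,y_2,y_3,y_4)=(1,a,ab,abc)$, and write $A,B,C,D,P,Q$ for $\{a\}$,
$\{b\}$, $\{c\}$, $\{d\}$, $\{ab\}$, $\{bc\}$. We use repeatedly that
$$\Cor(y_i,0,y_j)=-\{y_j/y_i\},\qquad\Cor(0,y_i,y_j)=\{y_j/y_i\}.$$
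By \eqref{int} and \eqref{li}, modulo $\CD_2$ we have
\begin{align*}
\Li_{4,1,1}(d,a,b)&\equiv-\Cor(0,0,0,y_1,y_2,y_3,y_4),\\
\Li_{2,2,2}(a,b,c)&\equiv-\Cor(y_1,0,y_2,0,y_3,0,y_4).
\end{align*}

Apply \eqref{d42} to the first correlator. Apart from terms whose weight~4
factor has at most two non-zero entries, the result is
$$\Cor(0,0,y_2,y_3,y_4)\otimes A-\Cor(0,0,y_1,y_2,y_3)\otimes C.$$
By \eqref{d22}, the map $\delta_{2,2}\otimes1$ takes this to
$(C\wedge B)\otimes A-(B\wedge A)\otimes C=-\la b;a,c\ra$. This proves
\eqref{d411}.

For the second correlator put $K_{ijk}=\Cor(y_i,0,y_j,0,y_k)$ and
$N=\Cor(0,0,y_2,0,y_3)$. In \eqref{d42} the two triples $(0,y_i,0)$ contribute
nothing. The triples $(y_1,0,y_2)$, $(y_2,0,y_3)$, $(y_3,0,y_4)$, $(0,y_4,y_1)$
and $(y_4,y_1,0)$ contribute, in this order,
\begin{multline*}
(K_{134}-K_{234})\otimes A+(K_{124}-K_{134})\otimes B
+(K_{123}-K_{124})\otimes C\\
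+(K_{123}-N)\otimes D+(N-K_{234})\otimes D.
\end{multline*}
Write $U=\{y_j/y_i\}$, $V=\{y_k/y_j\}$ and $Z=\{y_k/y_i\}$. Then \eqref{d22}
gives
$$\delta_{2,2}K_{ijk}=U\wedge Z+V\wedge U+Z\wedge V=-(U-Z)\wedge(V-Z).$$
Since $\{y_4/y_1\}=-D$, we obtain
\begin{align*}
\partial\Li_{2,2,2}(a,b,c)={}&\big((P+D)\wedge(C+D)\big)\otimes(A-B)\\
&+\big((A+D)\wedge(Q+D)\big)\otimes(B-C)\\
&+\big((A-P)\wedge(B-P)\big)\otimes(C+D)\\
&-\big((B-Q)\wedge(C-Q)\big)\otimes(A+D).
\end{align*}
The terms containing $P$ add up to $\la P;A-B,C+D\ra=X_{ab}$, and those
containing $Q$ add up to $\la Q;C-B,A+D\ra=X_{cb}$. The remaining terms are
\begin{multline*}
(D\wedge C)\otimes(A-B)+(A\wedge D)\otimes(B-C)\\
+(A\wedge B)\otimes(C+D)-(B\wedge C)\otimes(A+D).
\end{multline*}
Grouping them according to whether $D$, $A$, $B$ or $C$ is absent gives the last
four terms of \eqref{d222}.
\end{proof}

We next remove the arguments $bc$ and $ad$, and with them every other product
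that involves just one of $c$ and $d$. For $abcd=1$ put
\begin{equation}\label{R}
R(a,b,c)=\Li_{2,2,2}(a,b,c)-\Li_{2,2,2}(b,c,d)-\Li_{2,2,2}(c,d,a)
-\Li_{2,2,2}(d,a,b).
\end{equation}
For arbitrary $b,c,d\in F^\times$ put $a=1/(bcd)$ and
\begin{equation}\label{Lambda}
\Lambda(b;c,d)=\tfrac14\big(R(a,b,c)+R(a,b,d)-R(c,b,d)\big)\ \in W.
\end{equation}
This is a sum of twelve values of $\Li_{2,2,2}$ with coefficients
$\pm\frac14$.

\begin{prop}\label{twelve}
For $b,p\in F^\times$ there is a linear map
$\lambda_{b,p}\colon\CL_2\to\bigwedge^2\CL_2\otimes\CL_2$ such that
$$\partial\Lambda(b;c,d)=\la b;c,d\ra+\lambda_{b,p}\big(\{c\}+\{d\}\big)
\qquad\text{whenever }cd=p.$$
\end{prop}

\begin{proof}
Put $S=\la b;a,c\ra+\la c;b,d\ra+\la d;a,c\ra+\la a;b,d\ra$. This is invariant
under cyclic permutation of $(a,b,c,d)$, and \eqref{d222} reads
$$\partial\Li_{2,2,2}(a,b,c)=X_{ab}+X_{cb}-2\la b;a,c\ra+S.$$
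Sum this over the four cyclic permutations. The $X$-terms cancel in pairs by
antisymmetry, and the total is $-2S+4S=2S$. Hence
$$\partial R(a,b,c)=2\,\partial\Li_{2,2,2}(a,b,c)-2S
=2X_{ab}+2X_{cb}-4\la b;a,c\ra.$$
The same formula holds for $R(a,b,d)$ and $R(c,b,d)$, with the four quantities
permuted. In \eqref{Lambda} the terms $X_{cb}$ and $X_{db}$ cancel, which leaves
$$\partial\Lambda(b;c,d)=\la b;c,d\ra+X_{ab}-\la b;a,c\ra-\la b;a,d\ra.$$
As $a=1/(bp)$ depends only on $b$ and $p$, we may take
\[\lambda_{b,p}(\gamma)=\big\la\{ab\};\{a\}-\{b\},\gamma\big\ra
-\big\la\{b\};\{a\},\gamma\big\ra.\qedhere\]
\end{proof}

\subsection{Removing the index 1}
Let $x,y\neq0,1$ with $xy\neq1$, and let $x_i$ be as in \eqref{pent}. Define
non-zero elements
\begin{equation}\label{args}
\begin{gathered}
c_i=\frac{x_{i-1}}{x_{i-1}-1},\qquad d_i=1-x_{i+1},\qquad
c_i'=1-x_i,\qquad d_i'=\frac{x_{i+2}}{x_{i+2}-1},\\
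q_i=1-\frac1{x_{i+3}}.
\end{gathered}
\end{equation}
For $z\in F^\times$ put
\begin{equation}\label{Omega}
\Omega(z;x,y)=\frac12\sum_{i=2}^{6}(-1)^i
\Big(\Lambda(z;c_i,d_i)+\Lambda(z;c_i',d_i')-\Lambda(z;q_i,1)\Big)\ \in W.
\end{equation}
Before any terms are collected, this is a sum of $5\cdot3\cdot12=180$ values of
$\Li_{2,2,2}$ with coefficients $\pm\frac18$.

\begin{thm}\label{explicit}
We have $\partial\,\Omega(z;x,y)=\la z;x,y\ra$. Consequently
$$\Li_{4,1,1}\Big(\frac1{xyz},\,x,\,z\Big)\equiv\Omega(z;x,y)$$
modulo MPL's of depth at most~$2$.
\end{thm}

\begin{proof}
The recurrence in \eqref{five} gives
$$c_id_i=c_i'd_i'=q_i=-\frac{x_{i-1}x_{i+2}}{x_{i+3}}.$$
So Proposition~\ref{twelve} applies to all three terms in the $i$-th bracket of
\eqref{Omega} with the same linear map $\lambda_{z,q_i}$. By \eqref{two},
\begin{gather*}
\{c_i\}=-\{x_{i-1}\},\qquad\{d_i\}=-\{x_{i+1}\},\qquad\{q_i\}=\{x_{i+3}\},\\
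\{c_i'\}=-\{x_i\},\qquad\{d_i'\}=-\{x_{i+2}\}.
\end{gather*}
The five-term relation \eqref{five} therefore says that
$$\big(\{c_i\}+\{d_i\}\big)+\big(\{c_i'\}+\{d_i'\}\big)
-\big(\{q_i\}+\{1\}\big)=0,$$
and the three contributions of $\lambda_{z,q_i}$ cancel. Also
$\la z;q_i,1\ra=0$, since $\{1\}=0$.

Put $T_i=\la z;x_{i-1},x_{i+1}\ra$. We have shown that $\partial$ takes the
$i$-th bracket to
$$\la z;c_i,d_i\ra+\la z;c_i',d_i'\ra=T_i+T_{i+1}.$$
The alternating sum telescopes, and $T_7=T_2$, so
$$\partial\,\Omega(z;x,y)=\tfrac12(T_2+T_7)=T_2=\la z;x,y\ra.$$
The second assertion follows from \eqref{d411} with $(a,b,c)=(x,z,y)$ and from
Theorem~\ref{depththm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{maincor}]
Let $\Phi\in\CL_6$. By Proposition~\ref{image} and Theorem~\ref{explicit}, there
is a $\Phi'\in W$ with $\partial\Phi'=\partial\Phi$. By Theorem~\ref{depththm}
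the difference $\Phi-\Phi'$ lies in $\CD_2$, and $\CD_2\subset W$ by
Proposition~\ref{lower}. Hence $W=\CL_6$. The remaining cases of
Corollary~\ref{maincor} were treated in \S\ref{low}.
\end{proof}

\begin{rem}
The function $\Li_{2,2,2}$ cannot be dropped from \eqref{list}. The other three
functions are killed by $\partial$, whereas \eqref{d411} is non-zero for
$F=\Q(a,b,c)$, because $\{a\},\{b\},\{c\}$ have linearly independent cobrackets.
So $\Li_{2,2,2}$ on its own is the unique minimal set of weight~6 functions
without an index~1 that spans $\CL_6(F)$ for all $F$.
\end{rem}

\section{Appendix: the arguments of the 180-term expression}

The table lists the elements \eqref{args} in terms of $x$ and $y$. Each row
supplies the three pairs $(c_i,d_i)$, $(c_i',d_i')$ and $(q_i,1)$. By \eqref{R}
and \eqref{Lambda}, each pair $(c,d)$ gives twelve values of $\Li_{2,2,2}$,
whose arguments are taken from $c$, $d$, $z$ and $1/(q_iz)$.

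$$
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|cc|cc|c}
i&(-1)^i&c_i&d_i&c_i'&d_i'&q_i\\ \hline
2&+&\dfrac{x}{x-1}&1-y&xy&\dfrac{1-y}{y(x-1)}&\dfrac{x(y-1)}{1-x}\\
3&-&\dfrac{xy-1}{xy}&\dfrac{y(1-x)}{1-xy}&1-y&\dfrac{1-x}{x(y-1)}&
\dfrac{x-1}{x}\\
4&+&\dfrac{y}{y-1}&\dfrac{x(1-y)}{1-xy}&\dfrac{y(1-x)}{1-xy}&\dfrac{x}{x-1}&
\dfrac{xy}{xy-1}\\
5&-&\dfrac{1-y}{y(x-1)}&1-x&\dfrac{x(1-y)}{1-xy}&\dfrac{xy-1}{xy}&
\dfrac{y-1}{y}\\
6&+&\dfrac{1-x}{x(y-1)}&xy&1-x&\dfrac{y}{y-1}&\dfrac{y(x-1)}{1-y}
\end{array}
$$

\end{document}
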